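\documentclass{article}
\title{A Counting Proof of the Triviality Theorem\\ for Yetter-Drinfel'd Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0em}%
{\baselineskip}{-0em}{\bfseries\normalsize}}
\makeatother
\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}

\newcommand{\Span}{\operatorname{Span}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of Sommerh\"auser's theorem that a commutative semisimple
Yetter-Drinfel'd Hopf algebra over a finite abelian group is an ordinary Hopf
algebra whenever its dimension is prime to the order of the group. The proof
uses only linear algebra and a count of cosets. It works over every perfect
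field, and a brief additional argument extends it to nonabelian groups.
\end{abstract}

\section*{Introduction}
The axioms of a Yetter-Drinfel'd Hopf algebra~$A$ differ from those of an
ordinary Hopf algebra in one place: In the compatibility between product and
coproduct, a quasisymmetry of $A \ot A$ takes over the role of the flip. One
calls~$A$ trivial if these two maps agree, which happens exactly when~$A$ is an
ordinary Hopf algebra (cf.~\cite{Schau}, Cor.~2, p.~262).

Let~$A$ be a commutative semisimple Yetter-Drinfel'd Hopf algebra over the group
ring~$K[G]$ of a finite abelian group~$G$, where~$K$ is a perfect field. In
Paragraph~\ref{Triv}, we prove the following:
\begin{thm}
$A$ is trivial whenever $\gcd(\dim(A),|G|)=1$.
\end{thm}
For fields of characteristic zero, this is the main theorem of Y.~Sommerh\"auser's
article~\cite{SoTriv}, which extends his earlier result for groups of prime
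order (cf.~\cite{SoYp}, Cor.~6.7, p.~100). The proof in~\cite{SoTriv} is the only
one known to us. It determines the minimal ideals of the twisted tensor square
of~$A$, studies the antipode by means of integrals and the Larson-Radford
theorems, and then constructs certain subalgebras of~$A^*$, called cores. After a
change of the group, a Nichols-Zoeller theorem (cf.~\cite{NZ}, \cite{Scharf}) is
applied to the cores, and an argument about orders of group-like elements
finishes the proof.

None of these tools is needed here. After extending scalars, $A^*$ has a
basis~$X$ of group-like elements. The quasisymmetry sends $x \ot y$, for
$x,y \in X$, to a tensor whose rank~$m$ divides~$|G|$, and it sends $x \ot y$ to
$y \ot x$ if $m=1$. Because the coproduct of~$xy$ is a symmetric tensor, we
obtain two descriptions of one $m$-dimensional space $P \subset A^*$. A
comparison of the two shows that~$P$ is a $G$-stable subalgebra. Its cosets~$Pz$
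then divide~$X$ into blocks of size~$m$, as in Lagrange's theorem, so that~$m$
also divides~$\dim(A)$.

Two ingredients go back to~\cite{SoTriv}. One is the plan of obtaining
divisibility from a subalgebra; in fact, $P$ is the core of~$x$ when $x=y$. The
other is the identity in Lemma~\ref{Exchange}, which appears there in the second
step of the proof of Theorem~3.9 as a consequence of the ideal theory. For groups
of prime order, a decomposition of~$X$ into cosets is used in~\cite{SoYp},
Par.~7.3. What we add is a direct derivation of the identity, and the observation
that it already forces~$P$ to be a stable subalgebra, for every pair~$x,y$.

Section~\ref{Sec:Prelim} fixes the notation, and Section~\ref{Sec:Abelian}
contains the entire proof of the theorem. Section~\ref{Sec:Compl} is not needed
for this proof. There we recover the second main result of~\cite{SoTriv}, on
trivial Yetter-Drinfel'd Hopf subalgebras, and remove the hypothesis that~$G$ is
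abelian. We rely on no result beyond the basic definitions, for which we refer
to~\cite{M}, Chap.~10.

Throughout, $K$ is a field, $G$ is a finite group, and vector spaces are
finite-dimensional over~$K$; for~$A$, finiteness is part of the hypothesis on its
dimension. Coproducts are written $\Delta(a) = a_{(1)} \ot a_{(2)}$. Each
statement carries the number of the paragraph that contains it.

\section{Preliminaries} \label{Sec:Prelim}
\subsection[Yetter-Drinfel'd Hopf algebras]{} \label{Defs}
A left Yetter-Drinfel'd module over~$K[G]$ is a graded vector space
$A = \bigoplus_{g \in G} A_g$ with a left $G$-action such that
$g.A_h = A_{ghg^{-1}}$. We write~$a_g$ for the component of $a \in A$ in~$A_g$.
For a right Yetter-Drinfel'd module~$C$, the action is on the right, and
$C_h.g = C_{g^{-1}hg}$. The quasisymmetries are
\[
\sigma_A(a \ot b) = \sum_{g \in G} g.b \ot a_g \qquad\qquad
\sigma_C(c \ot d) = \sum_{g \in G} d_g \ot c.g
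\]
In a Yetter-Drinfel'd Hopf algebra, product, unit, coproduct, counit, and
antipode~$S$ commute with the action and preserve degrees. They satisfy the usual
Hopf algebra axioms, except that~$\Delta$ is an algebra homomorphism to the
twisted tensor square, whose product is formed with the quasisymmetry. In the
right case, this is the associative algebra $C \hot C$ with product
\begin{equation} \label{Prod}
(c \ot c')(d \ot d') = \sum_{g \in G} c\,d_g \ot (c'.g)\,d'
\end{equation}

If~$A$ is a left Yetter-Drinfel'd Hopf algebra, then $C := A^*$ is a right one.
Its Hopf algebra operations are the transposes of those of~$A$, and action and
grading are given by $(c.g)(a) = c(g.a)$ and $c_g(a) = c(a_g)$. Indeed, $\sigma_C$
is the transpose of~$\sigma_A$, and so the axioms for~$C$ are the transposes of
the axioms for~$A$. In particular, $A$ is trivial if and only if~$C$ is trivial.

\subsection[Group-like bases]{} \label{Grouplike}
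Let~$C$ be a right Yetter-Drinfel'd Hopf algebra with a basis~$X$ of group-like
elements, so that $\Delta(x) = x \ot x$ and $\varepsilon(x)=1$ for $x \in X$.
Then~$C$ is cocommutative, and each $x \in X$ is invertible with inverse~$S(x)$.
We recall a standard fact:
\begin{lem}
A subspace $U \subset C$ with $\Delta(U) \subset C \ot U$ or
$\Delta(U) \subset U \ot C$ has the basis $X \cap U$.
\end{lem}
\begin{proof}
If $u = \sum_{x \in X} \lambda_x x$ lies in~$U$, either condition applied to
$\Delta(u) = \sum_{x \in X} \lambda_x \, x \ot x$ shows that $\lambda_x x \in U$
for every $x \in X$.
\end{proof}
Taking~$U$ one-dimensional, we see that~$X$ contains all group-like elements.
Hence $1 \in X$, and~$G$ permutes~$X$.

\section{Finite Abelian Groups} \label{Sec:Abelian}
\subsection[Two descriptions of one space]{} \label{Exchange}
In this section, $G$ is abelian, and~$C$ and~$X$ are as in
Paragraph~\ref{Grouplike}. We fix $x,y \in X$ and denote the stabilizer of~$x$
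in~$G$ by~$T$. For a coset $s \in G/T$, the element $x.s \in X$ is well defined,
and we put $y_s := \sum_{g \in s} y_g$. We define
\[
L := \{s \in G/T \mid y_s \neq 0\} \qquad\qquad m := |L|
\]
and consider the spaces
\[
V := \Span(\{y_s \mid s \in L\}) \qquad\qquad W := \Span(\{x.s \mid s \in L\})
\]
Both spanning families are linearly independent: The~$y_s$ are nonzero and
involve disjoint sets of degrees, and the~$x.s$ are distinct elements of~$X$. So
$\dim(V) = \dim(W) = m$.
\begin{lem}
$L$ is a subgroup of~$G/T$, and~$V$ is a subcoalgebra of~$C$. Moreover, we have
$xV = Wy$.
\end{lem}
\begin{proof}
(1) Since~$\Delta$ preserves degrees, the equation $\Delta(y) = y \ot y$ gives
\[
\Delta(y_s) = \sum_{tu=s} y_t \ot y_u
\]
where $t,u \in G/T$. So~$V$ is a subcoalgebra. The nonzero summands on the right
are linearly independent, and therefore $t,u \in L$ implies $tu \in L$. As~$L$ is
finite and not empty, it is a subgroup.

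(2) By~(\ref{Prod}), we have
\[
\Delta(xy) = (x \ot x)(y \ot y) = \sum_{s \in L} x\,y_s \ot (x.s)\,y
\]
Because~$x$ and~$y$ are invertible, the left tensor factors form a basis of~$xV$
and the right tensor factors form a basis of~$Wy$. Hence
\[
xV = \{(\id \ot f)(\Delta(xy)) \mid f \in C^*\} \qquad
Wy = \{(f \ot \id)(\Delta(xy)) \mid f \in C^*\}
\]
These two spaces are equal because~$C$ is cocommutative.
\end{proof}

\subsection[The subalgebra]{} \label{Subalg}
The lemma allows us to define the $m$-dimensional space
\[
P = P(x,y) := Vy^{-1} = x^{-1}W
\]
The point is that the first expression depends on~$x$ only through its
stabilizer.
\begin{prop}
$P$ is a $G$-stable unital subalgebra of~$C$.
\end{prop}
\begin{proof}
For $g \in G$, the element~$x.g$ again has the stabilizer~$T$, since~$G$ is
abelian. Replacing~$x$ by~$x.g$ therefore leaves~$L$, $V$, and $P = Vy^{-1}$
unchanged, while it replaces~$W$ by~$W.g$. Consequently,
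\[
P = (x.g)^{-1}(W.g) = (x^{-1}W).g = P.g
\]
If the coset $s = gT$ belongs to the group~$L$, then $W.g = W$, and the first
equality becomes $(x.s)P = W$. The elements~$x.s$ span~$W$, so that
$WP \subset W$. Multiplying by~$x^{-1}$ from the left, we get $PP \subset P$.
Finally, $1 \in P$ because $x \in W$.
\end{proof}

\subsection[Cosets]{} \label{Cosets}
We can now count cosets:
\begin{prop}
$P$ is a subcoalgebra of~$C$, and~$m$ divides~$\dim(C)$.
\end{prop}
\begin{proof}
(1) Let $z \in X$. As~$z$ is invertible in~$C$, the element $\Delta(z) = z \ot z$
is invertible in $C \hot C$. Right multiplication by it is thus an injective
map~$R$, which by~(\ref{Prod}) has the form
\[
R(c \ot p) = \sum_{g \in G} c\,z_g \ot (p.g)\,z
\]
Since~$P$ is $G$-stable, $R$ maps $C \ot P$ into $C \ot Pz$. These spaces have the
same dimension, so $R(C \ot P) = C \ot Pz$. In view of
$\Delta(pz) = R(\Delta(p))$, it follows that
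\[
\Delta(P) \subset C \ot P \quad \Longleftrightarrow \quad
\Delta(Pz) \subset C \ot Pz
\]
The condition on the right holds for $z=y$, because $Py = V$ is a subcoalgebra.
Hence it holds for every $z \in X$. By Lemma~\ref{Grouplike}, the set
$X_z := X \cap Pz$ is a basis of~$Pz$, and so has~$m$ elements. The case $z=1$
shows that~$P$ is a subcoalgebra.

(2) We have $z \in X_z$ because $1 \in P$. If $z' \in X_z$, then
$Pz' \subset PPz \subset Pz$, and therefore $X_{z'} = X_z$, both sets having~$m$
elements. So the sets~$X_z$ form a partition of~$X$ into blocks of size~$m$.
\end{proof}

\subsection[The triviality theorem]{} \label{Triv}
The main result follows at once:
\begin{thm}
Let~$K$ be a perfect field, for example a field of characteristic zero, and
let~$G$ be a finite abelian group. Every commutative semisimple left
Yetter-Drinfel'd Hopf algebra~$A$ over~$K[G]$ with $\gcd(\dim(A),|G|)=1$ is
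trivial.
\end{thm}
\begin{proof}
The algebra~$A$ is a product of finite field extensions of~$K$, all of which are
separable. Passing to the algebraic closure affects neither the dimension nor the
question whether~$\sigma_A$ is the flip, and so we may assume that $A \cong K^n$
as an algebra. The~$n$ projections then form a basis~$X$ of $C := A^*$ that
consists of group-like elements.

For $x,y \in X$, the number~$m$ divides~$|G|$ by Lemma~\ref{Exchange}, and it
divides~$\dim(A)$ by Proposition~\ref{Cosets}. Hence $m=1$ and $L=\{T\}$. This
means that $y_g = 0$ unless~$g$ fixes~$x$, so that
\[
\sigma_C(x \ot y) = \sum_{g \in T} y_g \ot x.g = y \ot x
\]
Thus~$C$ is trivial, and so is~$A$.
\end{proof}

\section{Complements} \label{Sec:Compl}
\subsection[The grading]{} \label{Graded}
We keep the notation of Section~\ref{Sec:Abelian}; the group~$G$ remains abelian
until Paragraph~\ref{Nonab}. The set $H := \{g \in G \mid y_g \neq 0\}$ is called
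the support of~$y$. From
\begin{equation} \label{Supp}
\Delta(y_g) = \sum_{hk=g} y_h \ot y_k
\end{equation}
we see, as in Lemma~\ref{Exchange}, that~$H$ is a subgroup of~$G$ and that
$D := \Span(\{y_h \mid h \in H\})$ is a subcoalgebra. Since~$W$ is spanned by the
$H$-orbit of~$x$, the space $P = x^{-1}W$ depends on~$y$ only through its support.
This yields a counterpart of Proposition~\ref{Subalg}:
\begin{lem}
$P$ is a graded subspace of~$C$.
\end{lem}
\begin{proof}
By Lemma~\ref{Grouplike}, $D$ has a basis of group-like elements
$y' = \sum_{h \in H} \chi(h) y_h$. The functions $\chi \colon H \to K$ that occur
here therefore span the space of all functions on~$H$. Inserting~(\ref{Supp})
into $\Delta(y') = y' \ot y'$, we find $\chi(hk) = \chi(h)\chi(k)$. As
$\chi \neq 0$, it is a homomorphism to~$K^\times$. So~$y'$ also has the
support~$H$, and $P(x,y') = P(x,y)$.

The subalgebra $\bigoplus_{h \in H} C_h$ contains~$V$ and $y^{-1} = S(y)$, and
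hence~$P$. Its automorphism $\psi_\chi(c) := \sum_{h \in H} \chi(h) c_h$ maps~$y$
to~$y'$ and~$y_s$ to~$y'_s$. From the description $P = Vy^{-1}$, we get
$\psi_\chi(P) = P(x,y') = P$. The projections $c \mapsto c_h$ are linear
combinations of the maps~$\psi_\chi$, and therefore preserve~$P$.
\end{proof}

\subsection[Trivial subalgebras]{} \label{TrivSub}
The space~$P$ is also stable under the antipode: It is spanned by group-like
elements, and a finite-dimensional unital subalgebra contains the inverses of
those of its elements that are invertible in~$C$. So~$P$ is a Yetter-Drinfel'd
Hopf subalgebra of~$C$. This gives the second main result of~\cite{SoTriv}, in
any characteristic:
\begin{prop}
Let~$K$ be algebraically closed and~$G$ abelian. A cocommutative cosemisimple
right Yetter-Drinfel'd Hopf algebra~$C$ over~$K[G]$ of dimension greater than~$1$
has a trivial Yetter-Drinfel'd Hopf subalgebra of dimension greater than~$1$.
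\end{prop}
\begin{proof}
As $C^* \cong K^n$, there is a basis~$X$ of~$C$ that consists of group-like
elements. Among the Yetter-Drinfel'd Hopf subalgebras of dimension greater
than~$1$, choose~$B$ of least dimension. It has the basis $X \cap B$. If~$B$ is
not trivial, the last formula in Paragraph~\ref{Triv} shows that $m>1$ for some
$x,y \in X \cap B$. Since $P(x,y) \subset B$, minimality forces $P(x,y) = B$, and
so $W = xB = B$. Then~$1$ is one of the group-like elements~$x.s$ that span~$W$.
But~$1$ is fixed by~$G$, so that $x=1$, $T=G$, and $m=1$, a contradiction.
\end{proof}
The left version follows by reversing both the product and the coproduct.

In the setting of~\cite{SoTriv}, the proof of Theorem~3.7 there identifies the
core of~$x$ with $x^{-1}W = P(x,x)$. The core is therefore a Yetter-Drinfel'd
Hopf subalgebra over the whole group~$G$. This corrects a side remark in
Paragraph~3.8 of the preprint version of that article, on which none of its
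proofs depends. We do not address the conjecture in~\cite{KS} that cores are
always trivial.

\subsection[Nonabelian groups]{} \label{Nonab}
Finally, the commutativity of~$G$ can be dispensed with, because supports are
automatically abelian:
\begin{thm}
Theorem~\ref{Triv} holds for every finite group~$G$.
\end{thm}
\begin{proof}
(1) As before, we may assume that $C = A^*$ has a basis~$X$ of group-like
elements. Fix $x,y \in X$. Equation~(\ref{Supp}) is still valid, and so the
support~$H$ of~$y$ is a subgroup. For $h,k \in H$, the tensor~$\Delta(y_{hk})$ has
a nonzero component in $C_h \ot C_k$, and by cocommutativity also one in
$C_k \ot C_h$. Hence $kh=hk$, and~$H$ is abelian.

(2) Let~$T$ be the stabilizer of~$x$ in~$H$, and define $L$, $m$, $V$, $W$,
and~$P$ with~$H$ in place of~$G$, so that $m = |H/T|$. The proofs of
Lemma~\ref{Exchange}, Proposition~\ref{Subalg}, and Lemma~\ref{Graded} use only
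that the group in question is abelian and contains the support of~$y$. They show
that~$P$ is an $m$-dimensional, $H$-stable, graded unital subalgebra, and that
$Py=V$ is a subcoalgebra. For $z=y$, the formula for~$R$ in the proof of
Proposition~\ref{Cosets} involves only elements of~$H$. The argument given there
thus yields $\Delta(P) \subset C \ot P$, and~$P$ is a subcoalgebra by
Lemma~\ref{Grouplike}.

(3) We now use cosets on the other side. For $z \in X$ and $p \in P$, we have
\[
\Delta(zp) = \sum_{g \in G} z\,(p_{(1)})_g \ot (z.g)\,p_{(2)} \in zP \ot C
\]
because~$P$ is a graded subcoalgebra. So $X \cap zP$ has~$m$ elements, and these
sets partition~$X$ as in the second step of the proof of
Proposition~\ref{Cosets}. Therefore~$m$ divides both~$\dim(A)$ and~$|G|$. It
follows that $T=H$, and so $\sigma_C(x \ot y) = y \ot x$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{KS} Y.~Kashina, Y.~Sommerh\"auser: On cores in Yetter-Drinfel'd Hopf
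algebras, arXiv:1908.07620

\bibitem{M} S.~Montgomery: Hopf algebras and their actions on rings, CBMS Reg.\
Conf.\ Ser.\ Math., Vol.~82, Amer.\ Math.\ Soc., Providence, 1993

\bibitem{NZ} W.~D.~Nichols, M.~B.~Zoeller: A Hopf algebra freeness theorem,
Amer.~J.\ Math.~111 (1989), 381--385

\bibitem{Scharf} B.~Scharfschwerdt: The Nichols Zoeller theorem for Hopf algebras
in the category of Yetter Drinfeld modules, Comm.\ Algebra~29 (2001), 2481--2487

\bibitem{Schau} P.~Schauenburg: On the braiding on a Hopf algebra in a braided
category, New York J.\ Math.~4 (1998), 259--263

\bibitem{SoYp} Y.~Sommerh\"auser: Yetter-Drinfel'd Hopf algebras over groups of
prime order, Lect.\ Notes Math., Vol.~1789, Springer, Berlin, 2002;
arXiv:math/9905191

\bibitem{SoTriv} Y.~Sommerh\"auser: Triviality theorems for Yetter-Drinfel'd Hopf
algebras, J.~Algebra~454 (2016), 475--519; paragraph numbers refer to
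arXiv:1503.09181
\end{thebibliography}

\end{document}
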